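\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\QBan}{G_{aut}^+}

\begin{document}

\title[Steiner systems and quantum symmetry]{Steiner Systems have no Quantum Symmetry, with One Exception}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Steiner systems $S(t,k,v)$, $2\le t<k<v$, have an incidence graph with quantum symmetry. There is exactly one, the affine geometry $S(3,4,8)$. We also show that any graph quantum isomorphic to the incidence graph of such a system is isomorphic to it. Both questions are settled for all finite linear spaces and all nontrivial $4$-designs as well.
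\end{abstract}

\maketitle

\section*{Introduction}

A Steiner system $S(t,k,v)$ is a family of $k$-subsets of a $v$-set which covers every $t$-subset exactly once. Steiner triple systems, affine planes, unitals, inversive planes and the Witt designs are examples. The symmetries of such a system are read off from its point--block incidence graph.

Building on work of Wang \cite{Wang}, Banica \cite{Ban} attached a quantum automorphism group to every finite graph. A graph has quantum symmetry if this quantum group is not an ordinary group, and it is a basic problem to find out when this happens \cite{BBC}. A companion problem is to find out when quantum isomorphic graphs are isomorphic \cite{Ats,LMR}. Both quantum symmetry and quantum isomorphism are undecidable in general \cite{DS,Ats}, so these problems have to be solved class by class. For Steiner systems, the closest published result that we know is Schmidt's treatment of the cubic distance-transitive graphs \cite{SchDT}. It covers the Heawood graph, which is the incidence graph of $S(2,3,7)$.

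We solve both problems for all Steiner systems (Theorem \ref{main}). If $2\le t<k<v$, then only $S(3,4,8)$ has quantum symmetry, and no Steiner system has a non-isomorphic quantum isomorphic partner. Nothing is assumed about the automorphism group or about the size of $v$. As a consequence, homomorphism counts from planar graphs determine every Steiner system (Corollary \ref{planar}).

For $t=2$ we treat arbitrary finite linear spaces (Theorem \ref{linear}). An argument of Schmidt \cite{SchP} gives commutation along the edges of the incidence graph. We then let a quantum isomorphism act on its own $L^2$-space, where the generators behave like central collineations, and show that different centers give orthogonal vectors. For $t\ge3$ the incidence graph contains quadrangles and this argument is not available. There we follow the standard strategy of showing that the flip is an intertwiner, and we obtain the flip from spectral projections. The Witt design $S(3,6,22)$ needs a separate computation, which we do by hand. The only computer-based result that we cite is the nonexistence of a projective plane of order ten. It is used to exclude $S(3,12,112)$.

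\section{Steiner systems and linear spaces}

This section collects the combinatorial notions that we need.

\subsection{Incidence structures}
An \emph{incidence structure} $D=(P,\B)$ consists of a finite set $P$ of \emph{points} and a finite family $\B$ of nonempty subsets of $P$, the \emph{blocks}. It is \emph{simple} if no block is repeated. Its \emph{incidence graph} $\Gamma(D)$ is the uncolored bipartite graph on $P\sqcup\B$ in which $x$ is adjacent to $B$ if and only if $x\in B$.

\subsection{Designs}
Let $2\le t\le k\le v$ and $\lambda\ge1$. A \emph{$t$-$(v,k,\lambda)$ design} is a simple incidence structure with $v$ points and blocks of size $k$, such that any $t$ points lie in exactly $\lambda$ blocks. For $j\le t$, any $j$ points then lie in exactly
\begin{equation}\label{lambda}
\lambda_j=|\B|\binom kj\Big/\binom vj
\end{equation}
blocks. A \emph{Steiner system} $S(t,k,v)$ is a $t$-$(v,k,1)$ design. It is \emph{nontrivial} if $t<k<v$. In that case $k\le v-2$, since two distinct blocks share fewer than $t$ points. There is only one $S(3,4,8)$ up to isomorphism, formed by the points and planes of the affine space $\F_2^3$, see \cite{CvL}.

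\begin{prop}[see \cite{CvL,LTS}]\label{ext}
Let $D$ be a nontrivial $S(3,k,v)$ with $v=k+(k-2)^2$. Then distinct blocks meet in $0$ or $2$ points, and $(k,v)$ is $(4,8)$ or $(6,22)$.
\end{prop}

\begin{proof}
Put $q=k-2$. The blocks through a point, with that point removed, form a projective plane of order $q$. This gives the first claim. The number of blocks is $(q^2+q+2)(q^2+q+1)/(q+2)$, so $q+2$ divides $12$ and $q\in\{2,4,10\}$. There is no projective plane of order $10$ by \cite{LTS}.
\end{proof}

\subsection{Linear spaces}
A \emph{linear space} is an incidence structure with at least two points, in which every block has at least two points and any two points $x\ne y$ lie in exactly one block $xy$. Its blocks are called \emph{lines}.

\begin{defn}
A line is \emph{long} if it has at least three points. A point is \emph{free} if it lies on exactly one long line, and \emph{bound} if it lies on at least two long lines.
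\end{defn}

A nontrivial $S(2,k,v)$ is a linear space in which every point is bound.

\section{Quantum isomorphisms of incidence graphs}

A \emph{magic unitary} is a matrix $u$ of projections in a nonzero unital $C^*$-algebra whose rows and columns all sum to $1$. Such a matrix is square and unitary, and distinct entries in one row or column are orthogonal.

\begin{defn}[\cite{Ban,Ats,LMR}]
Let $\Gamma,\Gamma'$ be finite graphs with adjacency matrices $A,A'$. A \emph{quantum isomorphism} from $\Gamma$ to $\Gamma'$ is a magic unitary $u$ with $Au=uA'$. The algebra $C(\QBan(\Gamma))$ of the \emph{quantum automorphism group} is the universal $C^*$-algebra generated by the entries of a quantum isomorphism from $\Gamma$ to itself. We say that $\Gamma$ has \emph{quantum symmetry} if this algebra is not commutative.
\end{defn}

The next three lemmas are standard, compare \cite{LMR}. We include the short proofs.

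\begin{lem}\label{entries}
Let $u$ be a magic unitary and let $M,M'$ be scalar matrices with $Mu=uM'$. Then $u_{\alpha\beta}u_{\gamma\delta}=0$ unless $M_{\alpha\gamma}=M'_{\beta\delta}$. Moreover, each number occurs equally often as an entry of $M$ and of $M'$.
\end{lem}

\begin{proof}
Multiply $(Mu)_{\alpha\delta}=(uM')_{\alpha\delta}$ by $u_{\alpha\beta}$ on the left and by $u_{\gamma\delta}$ on the right. This gives the first claim. For the second, sum $u_{\alpha\beta}u_{\gamma\delta}$ over all indices with $M_{\alpha\gamma}=M'_{\beta\delta}=m$ in two ways.
\end{proof}

\begin{lem}\label{central}
Let $s,s'$ be $\pm1$-valued functions on the row and column indices of a magic unitary $u$. Suppose that $u_{\alpha\beta}u_{\gamma\delta}=0$ whenever $s(\alpha)s(\gamma)\ne s'(\beta)s'(\delta)$. Then the projection $e_\alpha=\sum_{\beta;\,s'(\beta)=s(\alpha)}u_{\alpha\beta}$ does not depend on $\alpha$, and it commutes with all entries of $u$.
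\end{lem}

\begin{proof}
We have $e_\alpha(1-e_\gamma)=0$ for all $\alpha,\gamma$, so $e_\alpha=e_\gamma$. Clearly $e_\alpha$ commutes with row $\alpha$.
\end{proof}

\begin{lem}\label{trace}
Let $\Gamma,\Gamma'$ be connected and quantum isomorphic. There is a quantum isomorphism $U$ from $\Gamma$ to $\Gamma'$ whose entries generate a $*$-algebra with a faithful tracial state, such that every quantum isomorphism from $\Gamma$ to $\Gamma'$ is the image of $U$ under a $*$-homomorphism.
\end{lem}

\begin{proof}
Let $\hat u$ be the generating matrix of $C(\QBan(\Gamma\sqcup\Gamma'))$. The Haar state is tracial, and it is faithful on the $*$-algebra generated by the entries of $\hat u$, see \cite{NT}. Let $\hat A$ be the adjacency matrix of $\Gamma\sqcup\Gamma'$. By Lemma \ref{entries} for a high power of $1+\hat A$, Lemma \ref{central} applies to the signs that distinguish the two components. Let $f$ be the complement of the resulting central projection.

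Each quantum isomorphism $u$ gives a representation $\hat u\mapsto\left(\begin{smallmatrix}0&u\\u^t&0\end{smallmatrix}\right)$, in which $f\mapsto1$. So $f\neq0$, and we can take for $U$ the $\Gamma\times\Gamma'$ corner of $\hat u$, with unit $f$.
\end{proof}

A \emph{quantum isomorphism of incidence structures} from $D$ to $D'$ is a quantum isomorphism from $\Gamma(D)$ to $\Gamma(D')$ with $u_{\alpha\beta}=0$ whenever one index is a point and the other is a block. For points $x,a$ and blocks $B,C$ it satisfies
\begin{gather}
u_{xa}u_{BC}=0=u_{BC}u_{xa}\quad\text{unless}\quad(x\in B\Leftrightarrow a\in C),\label{inc}\\
r_{xC}:=\sum_{a\in C}u_{xa}=\sum_{B\ni x}u_{BC}.\label{sum}
\end{gather}
If $D$ is simple, then $u_{BC}=\prod_{x\in B}r_{xC}\prod_{x\notin B}(1-r_{xC})$. Thus the \emph{point entries} $u_{xa}$ generate the whole algebra.

\begin{lem}\label{sides}
Let $D$ be a linear space or a $t$-design, and let $u$ be a quantum isomorphism from $\Gamma(D)$ to any graph $\Gamma'$. There is a projection $e$, commuting with all entries of $u$, such that each of $eu$ and $(1-e)u$ is zero or a quantum isomorphism of incidence structures from $D$ to some $D'$ with $\Gamma(D')=\Gamma'$. Here $D'$ is a linear space, respectively a $t$-design with the same parameters.
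\end{lem}

\begin{proof}
We use Lemma \ref{entries} repeatedly. A high power of $1+A$ has no zero entry and the odd powers of $A$ have zero diagonal, so $\Gamma'$ is connected and bipartite. A high even power of $A$ shows that Lemma \ref{central} applies to the signs of the two bipartitions. This yields $e$.

Consider one nonzero part. The entries of $A^2$ count common neighbors. Hence $u_{BC}\ne0$ implies $|B|=|C|$, and if $D$ is a linear space, then so is $D'$.

If $D$ is a $t$-design, then $D'$ has the same numbers of points and blocks, the same block size and the same distribution of block intersection sizes. In particular $D'$ is simple. Let $n(T)$ be the number of blocks containing the $t$-set $T$. The sums
\[
\sum_Tn(T)=|\B|\binom kt,\qquad\sum_Tn(T)^2=\sum_{B,B'}\binom{|B\cap B'|}t
\]
agree for $D$ and $D'$. Since $n$ is constant for $D$, it is the same constant for $D'$.
\end{proof}

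In particular, suppose that the point entries commute in every quantum isomorphism of incidence structures starting at $D$. Then $\Gamma(D)$ has no quantum symmetry. Applying a character, we also see that every graph quantum isomorphic to $\Gamma(D)$ is isomorphic to it.

\section{The quantum automorphism group of a linear space}

Throughout this section, $u$ is a quantum isomorphism between linear spaces $D$ and $D'$. We say that two rows of $u$ \emph{commute} if all their entries do. The following lemma is Schmidt's unique common neighbor argument \cite[Lemma 3.1, Theorem 3.2]{SchP}, see also \cite{SchDT}.

\begin{lem}\label{flag}
If $x\in L$, then the rows $x$ and $L$ commute.
\end{lem}

\begin{proof}
Let $a\ne a'$. By \eqref{inc}, the product $u_{xa}u_{LM}u_{xa'}$ vanishes unless $M=aa'$. Its sum over all $M$ is $u_{xa}u_{xa'}=0$, so it vanishes for every $M$. Summing over $a'$ gives $u_{xa}u_{LM}=u_{xa}u_{LM}u_{xa}$, and the right-hand side is self-adjoint.
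\end{proof}

Commutation along flags spreads to almost all pairs of points.

\begin{prop}\label{rows}
The rows of two distinct points commute, unless both points are free and lie on the same long line.
\end{prop}

\begin{proof}
By Lemmas \ref{trace} and \ref{sides}, we may assume that the entries of $u$ generate a $*$-algebra $\mathcal A$ with a faithful tracial state $\tau$. Let $H$ be the completion of $\mathcal A$ for the inner product $\tau(b^*a)$. For vertices $\alpha,\gamma$ of $\Gamma(D)$ define
\[
\Pi_{\alpha\gamma}\xi=\sum_\beta u_{\alpha\beta}\,\xi\,u_{\gamma\beta},\qquad\xi\in H.
\]
This is the composition of $u$ with its dual, as in \cite{MRV}. Left and right multiplications by entries of $u$ are commuting projections on $H$. It follows that $\Pi$ is a magic unitary over $B(H)$. Using $Au=uA'$ twice gives $A\Pi=\Pi A$. So $\Pi$ is a quantum isomorphism from $D$ to itself, and \eqref{inc}, \eqref{sum} and Lemma \ref{flag} apply to it.

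We say that $\xi\in H$ \emph{fixes} $\alpha$ if $\Pi_{\alpha\alpha}\xi=\xi$. This holds if and only if $u_{\alpha\beta}\xi=\xi u_{\alpha\beta}$ for all $\beta$. If $\xi$ fixes a line $L\ni x$, then $\Pi_{xx'}\xi=0$ for $x'\notin L$ by \eqref{inc}, and dually. Therefore:
\begin{itemize}
\item a vector that fixes two lines through a point fixes that point,
\item a vector that fixes two points fixes the line through them.
\end{itemize}
Let $H_z$ be the closed subspace of vectors that fix all lines through the point $z$. Lemma \ref{flag} says that $u_{za}\in H_z$.

\medskip
\noindent\emph{Step 1: The claim holds if one of the two points is not bound.}\\
Let $y$ be not bound, let $x\ne y$ and put $\xi=u_{yb}$. This vector fixes $y$ and $K=xy$. If $K=\{x,y\}$, then $\xi$ fixes $x$, because $\Pi_{xy}\xi=\Pi_{xy}\Pi_{yy}\xi=0$.

Otherwise $K$ is the only long line through $y$, and by what we just proved $\xi$ fixes all points outside $K$. If $x$ is not free, it lies on a long line $L\ne K$. This line has two points outside $K$, so $\xi$ fixes $L$. Hence $\xi$ fixes $x$.

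\medskip
\noindent\emph{Step 2: Let $z$ be bound, let $\xi\in H_z$, and let $x,y,z$ be non-collinear. Then $\Pi_{xx'}\Pi_{yy'}\xi=\Pi_{yy'}\Pi_{xx'}\xi$ for all $x',y'$.}\\
Put $J=xy$ and $\xi_{J'}=\Pi_{JJ'}\xi$, so that $\xi=\sum_{J'}\xi_{J'}$. Since $\xi$ fixes $z$ and $z\notin J$, we have $\xi_{J'}=0$ if $z\in J'$. Let $z\notin J'$. By Lemma \ref{flag},
\[
\Pi_{xx'}\xi_{J'}=\Pi_{JJ'}\Pi_{xx'}\xi.
\]
This vanishes unless $x'\in J'\cap zx$, and there is at most one such point. As $\sum_{x'}\Pi_{xx'}=1$, every $\Pi_{xx'}$ sends $\xi_{J'}$ to itself or to zero. The same is true for every $\Pi_{yy'}$, and the claim follows.

\medskip
\noindent\emph{Step 3: If $z$ is bound, then $H_z$ is invariant under all entries of $\Pi$.}\\
It suffices to treat point entries. Let $\xi\in H_z$ and $\zeta=\Pi_{yy'}\xi$. If $y=z$, then $\zeta\in\{0,\xi\}$. So let $y\ne z$ and $K=zy$. By Lemma \ref{flag}, $\zeta$ fixes $K$.

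For a line $L\ne K$ through $z$ and a point $x\in L$, put $R_{xL}=\sum_{x'\in L}\Pi_{xx'}$. By \eqref{sum},
\[
R_{xL}R_{\tilde xL}=\Pi_{LL}\qquad\text{for distinct }x,\tilde x\in L.
\]
For $x\in L\setminus\{z\}$, Step 2 gives $R_{xL}\zeta=\Pi_{yy'}R_{xL}\xi=\zeta$.

Since $z$ is bound, one such line $L$ is long. Using two of its points other than $z$, we see that $\zeta$ fixes this line. It also fixes $K$, so it fixes $z$. Now $R_{zL}\zeta=\zeta$ for every $L\neq K$ through $z$, and $\zeta$ fixes all these lines.

\medskip
\noindent\emph{Step 4: Let $Z$ be the space of vectors that fix all bound points. Then $H_z\cap H_{z'}\subseteq Z$ for $z\ne z'$.}\\
Let $\xi\in H_z\cap H_{z'}$ and $K=zz'$. A point $x\notin K$ lies on the distinct lines $zx$ and $z'x$, so it is fixed. A bound point $x\in K$ lies on a long line $L\ne K$, which has two fixed points. Thus $K$ and $L$ are fixed, and so is $x$.

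\medskip
\noindent\emph{Step 5: We have $u_{za}\in Z$ for every bound point $z$.}\\
Let $Q$ and $Q_z$ be the orthogonal projections onto $Z$ and $H_z$. By Step 3, the projection $Q_z$ of a bound point commutes with all entries of $\Pi$. Hence it commutes with $Q$ and with every $Q_{z'}$, because these are infima of entries of $\Pi$.

Fix $a$ and put $\zeta_z=(1-Q)u_{za}$. For bound $z$ we have $\zeta_z\in H_z\cap Z^\perp$. If $z'\ne z$ is also bound, then
\[
Q_{z'}\zeta_z\in H_z\cap H_{z'}\cap Z^\perp=\{0\}
\]
by Step 4. So the vectors $\zeta_z$, with $z$ bound, are pairwise orthogonal. For all other points $\zeta_z=0$ by Step 1. But
\[
\sum_{z\in P}\zeta_z=(1-Q)1=0.
\]
Therefore every $\zeta_z$ vanishes. Together with Step 1, this proves the proposition.
\end{proof}

We can now describe all linear spaces with quantum symmetry.

\begin{thm}\label{linear}
Let $D$ be a finite linear space.
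\begin{itemize}
\item[$(i)$] $\Gamma(D)$ has quantum symmetry if and only if some line contains at least four free points.
\item[$(ii)$] Every graph quantum isomorphic to $\Gamma(D)$ is isomorphic to it.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{sides}, it is enough to study a quantum isomorphism $u$ from $D$ to a linear space $D'$. The rows of non-free points are central by Proposition \ref{rows}. The row of a long line $K$ is central as well. Indeed, it commutes with the points on $K$ by Lemma \ref{flag}. It commutes with the other points by Proposition \ref{rows}, since $u_{KM}=r_{xM}r_{\tilde xM}$ for distinct $x,\tilde x\in K$.

Pass to an irreducible representation. Each central row then has one entry equal to $1$. This defines an injection $g$ on the set $P_0$ of non-free points, and a size-preserving bijection $g$ between the long lines of $D$ and of $D'$. By \eqref{inc}, a point $x\in P_0$ lies on $K$ if and only if $g(x)\in g(K)$.

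Let $F_K$ be the set of free points on $K$, and let $F'_K=g(K)\setminus g(P_0)$. Then $|F_K|=|F'_K|$. If $y\in F_K$ and $u_{yb}\ne0$, then $b\notin g(P_0)$, and by \eqref{inc} the only long line through $b$ is $g(K)$. So the sets $F'_K$ partition the complement of $g(P_0)$, and each $(u_{yb})_{y\in F_K,\,b\in F'_K}$ is a magic unitary.

Extend $g$ by arbitrary bijections $F_K\to F'_K$. We obtain a bijection of points which carries the long lines onto the long lines. The remaining lines are the pairs not contained in a long line, so $g$ is an isomorphism. This proves $(ii)$.

Magic unitaries of size at most three have commuting entries \cite{Wang}. So if all $|F_K|\le3$, then all point entries commute in every irreducible representation, and $\Gamma(D)$ has no quantum symmetry.

Conversely, let $y_1,\dots,y_4\in F_K$ be distinct. The transposition $(y_1\,y_2)$ is an automorphism of $D$. It moves only $y_1$, $y_2$ and the two-point lines joining them to points outside $K$. Hence $(y_1\,y_2)$ and $(y_3\,y_4)$ have disjoint supports in $\Gamma(D)$. A graph with two nontrivial automorphisms of disjoint support has quantum symmetry \cite{SchF}.
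\end{proof}

\section{The quantum automorphism group of a Steiner system}

We turn to $t\ge3$. Let $u$ be a quantum isomorphism between designs $D,D'$ with the same parameters. Put $V=\C^P$ and $W=\C^{\B}$, with standard bases $\delta_x$ and $\delta_B$. To a tensor product $X$ of copies of $V$ and $W$ we attach the unitary matrix $u^X$, whose entries are the ordered products of the corresponding point and block entries of $u$.

Consider a linear map $T\colon X\to Y$ given by a formula in terms of $D$, and let $T'$ be given by the same formula for $D'$. We call $T$ \emph{admissible} if $Tu^X=u^YT'$. Admissible maps are closed under linear combinations, compositions, tensor products and adjoints. If $T$ is self-adjoint and admissible, then its spectral projection for any set of real numbers is admissible, since one polynomial yields this projection for both $T$ and $T'$. In particular, the range projection of a positive admissible operator is admissible.

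The defining relations of $u$ show that the following maps are admissible:
\begin{itemize}
\item the multiplication $\mu(\delta_\alpha\otimes\delta_\beta)=\delta_{\alpha\beta}\delta_\alpha$ and the unit $\eta(1)=\sum_\alpha\delta_\alpha$, for both $V$ and $W$,
\item the incidence map $N\delta_B=\sum_{x\in B}\delta_x$.
\end{itemize}
Hence so are the projection $\Delta=\mu^*\mu$ onto the diagonal of $V\otimes V$, and the projection
\[
E=(\mu\otimes1)(1\otimes N\otimes1)(1\otimes\mu^*)
\]
onto the incident pairs in $V\otimes W$. The same holds for the projection $\tilde E$ onto the incident pairs in $W\otimes V$.

\begin{lem}\label{flip}
If the flip $\Sigma(\delta_x\otimes\delta_y)=\delta_y\otimes\delta_x$ on $V\otimes V$ is admissible, then the point entries of $u$ commute.
\end{lem}

\begin{proof}
The entries of $\Sigma u^{V\otimes V}=u^{V\otimes V}\Sigma'$ read $u_{ya}u_{xb}=u_{xb}u_{ya}$.
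\end{proof}

We identify $V\otimes V$ with the matrices $F(x,y)$. Then $(1+\Sigma)/2$ is the projection onto the symmetric matrices. The rank argument in the next proof is the one behind the Ray-Chaudhuri--Wilson inequality \cite{RW}.

\begin{prop}\label{four}
If $D$ is a $4$-$(v,k,\lambda)$ design with $k\le v-2$, then $\Sigma$ is admissible.
\end{prop}

\begin{proof}
The map $R=\mu(N^*\otimes N^*)(1-\Delta)$ is admissible, and
\[
(RF)(B)=\sum_{x\ne y\in B}F(x,y).
\]
It kills diagonal and antisymmetric matrices. Let $F$ be symmetric with zero diagonal and $RF=0$. By \eqref{lambda}, $R^*R$ is a positive multiple of the corresponding operator for the design of all $k$-subsets. So $F$ sums to zero on every $k$-subset.

For $x\ne y$, the function $s\mapsto F(x,s)-F(y,s)$ on $P\setminus\{x,y\}$ then sums to zero on every $(k-1)$-subset. Since $1\le k-1\le v-3$, it vanishes. Thus $F$ is constant off the diagonal, and so $F=0$. Consequently, the range projection of $R^*R$ is $(1+\Sigma)/2-\Delta$.
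\end{proof}

For $t=3$ we use operators that depend on two base vertices. Algebras with two base points are applied to circulant graphs in \cite{Mar}.

\begin{prop}\label{three}
If $D$ is a nontrivial $S(3,k,v)$ with $v\ne k+(k-2)^2$, then $\Sigma$ is admissible.
\end{prop}

\begin{proof}
Consider the admissible map
\[
S=(E\otimes1)(1\otimes\tilde E)(1\otimes N^*\otimes1)\big((1-\Delta)\otimes1\big)\big(1\otimes(1-\Delta)\big)
\]
from $V\otimes V\otimes V$ to $V\otimes W\otimes V$. The operator $S^*S$ preserves each subspace $\delta_y\otimes V\otimes\delta_z$. It acts there by the matrix
\[
M_{yz}(x,x')=\#\{B\;|\;y,z,x,x'\in B\},\qquad x,x'\notin\{y,z\},
\]
extended by zero.

If $y\ne z$, this is a direct sum of all-ones matrices of size $k-2$, so its eigenvalues lie in $\{0,k-2\}$. If $y=z$, it has diagonal entries $\lambda_2=(v-2)/(k-2)$ and off-diagonal entries $1$ on $P\setminus\{y\}$. Its eigenvalues there are
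\[
\frac{v-k}{k-2}\qquad\text{and}\qquad\lambda_2+v-2.
\]
By assumption, neither lies in $\{0,k-2\}$. So the projection $Y$ onto the span of the vectors $\delta_y\otimes\delta_x\otimes\delta_y$, $x\ne y$, is a spectral projection of $S^*S$. Finally,
\[
\Sigma=\Delta+(\eta^*\otimes1\otimes1)\,Y\,(1\otimes1\otimes\eta).\qedhere
\]
\end{proof}

By Proposition \ref{ext}, two parameter sets remain. For the larger one we take blocks as base vertices.

\begin{prop}\label{witt}
If $D$ is an $S(3,6,22)$, then $\Sigma$ is admissible.
\end{prop}

\begin{proof}
Distinct blocks meet in $0$ or $2$ points. Any two points lie in five blocks, and these partition the other $20$ points. For $X\subseteq P$, let $V_X\subseteq V$ be the space of functions supported on $X$ with sum zero, and let $p_X$ be the projection onto it. For blocks $B,B'$ put
\[
\Theta_{BB'}=\sum_{C\in\B}p_{B\cap C}\otimes p_{C\cap B'}.
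\]
This operator vanishes on the orthogonal complement of $V_B\otimes V_{B'}$. We will show that it has the eigenvalue $3$ only for $B=B'$.

\medskip
\noindent\emph{Step 1: The operator $\Theta$ on $W\otimes V\otimes V\otimes W$ which acts as $\Theta_{BB'}$ on $\delta_B\otimes V\otimes V\otimes\delta_{B'}$ is admissible.}\\
On $W\otimes V\otimes W$, put $E_0=(\tilde E\otimes1)(1\otimes E)$. Let $\mathbf p$ be $E_0$ minus the range projection of $E_0(1\otimes\eta\eta^*\otimes1)E_0$. Then $\mathbf p$ acts as $p_{B\cap C}$ on $\delta_B\otimes V\otimes\delta_C$. Let $\iota=1\otimes1\otimes\eta\otimes1\otimes1$ insert the unit of $W$ in the middle. Then
\[
\Theta=\iota^*(\mathbf p\otimes1\otimes1)(1\otimes1\otimes\mathbf p)\,\iota.
\]

\medskip
\noindent\emph{Step 2: The $3$-eigenspace of $\Theta_{BB}$ consists of symmetric matrices. It contains the space $Z_B$ of symmetric matrices supported on $B\times B$ with zero diagonal and zero row sums.}\\
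On $V_B\otimes V_B$ we have $\Theta_{BB}=1+4\sum_dp_d\otimes p_d$, where $d$ runs over the pairs in $B$. This operator commutes with the flip and is the identity on antisymmetric matrices. For $F\in Z_B$ and $d=\{x,x'\}$,
\[
4(p_d\otimes p_d)F=-2F(x,x')\,(\delta_x-\delta_{x'})\otimes(\delta_x-\delta_{x'}).
\]
The sum over $d$ is $2F$, so $\Theta_{BB}F=3F$.

\medskip
\noindent\emph{Step 3: If $B\cap B'=\emptyset$, then $3$ is not an eigenvalue of $\Theta_{BB'}$.}\\
Define a graph on $B\times B'$ by joining $(x,y)$ and $(x',y')$ if $x,x',y,y'$ are four distinct points of one block. This graph is $5$-regular. Let $A_0$ be its adjacency matrix. For $F\in V_B\otimes V_{B'}$,
\[
(\Theta_{BB'}F)(x,y)=\tfrac14\sum_{(x',y')\sim(x,y)}\big(F(x,y)-F(x',y)-F(x,y')+F(x',y')\big).
\]
Here $x'$ runs once through $B\setminus\{x\}$ and $y'$ runs once through $B'\setminus\{y\}$. So $\Theta_{BB'}F=(7F+A_0F)/4$, and an eigenvector for $3$ satisfies $A_0F=5F$. Since $F$ has sum zero, it suffices to show that the graph is connected.

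Take non-adjacent $(x,y)$ and $(x',y')$ with $x\ne x'$ and $y\ne y'$. The block through $x',y',x$ meets $B'$ in a pair $\{y',y''\}$ with $y''\ne y$. The block through $x',y',y$ meets $B$ in a pair $\{x',x''\}$ with $x''\ne x$. One of the five blocks through $x,y$ avoids $x',x'',y',y''$. Write it as
\[
C=\{x,x_1,y,y_1,z,z'\},\qquad x_1\in B,\quad y_1\in B',\quad z,z'\notin B\cup B'.
\]
The blocks through $x',y'$ split $C$ into three pairs. By the choice of $C$, the partners of $x$ and $y$ lie outside $B\cup B'$. Hence $x_1$ and $y_1$ are partners, and $(x_1,y_1)$ is adjacent to both $(x,y)$ and $(x',y')$. Thus any two vertices that differ in both coordinates lie in one component, and the graph is connected.

\medskip
\noindent\emph{Step 4: If $B\cap B'=\{o,o'\}$, then $3$ is not an eigenvalue of $\Theta_{BB'}$.}\\
Put $X=B\setminus B'$ and $X'=B'\setminus B$. Then $V_B=V_X\oplus U$, where $U$ has the orthonormal basis
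\[
e_1=\frac{\delta_o-\delta_{o'}}{\sqrt2},\qquad e_2=\frac{2\delta_o+2\delta_{o'}-\sum_{x\in X}\delta_x}{\sqrt{12}}.
\]
Decompose $V_{B'}=V_{X'}\oplus U'$ in the same way, and let $p=p_{\{o,o'\}}$ be the projection onto $e_1$. The operators $G_+=\sum_{x\in X}p_{\{o,x\}}$ and $G_-=\sum_{x\in X}p_{\{o',x\}}$ equal $\frac12$ on $V_X$, and
\[
G_\pm|_U=\begin{pmatrix}1&\pm\sqrt6/2\\\pm\sqrt6/2&3/2\end{pmatrix}.
\]
Define $G'_\pm$ likewise for $X'$. We sort the blocks $C$ by their intersection with $\{o,o'\}$. On $V_B\otimes V_{B'}$ this gives
\[
\Theta_{BB'}=(1\otimes p+p\otimes1+3p\otimes p)+G_+\otimes G'_++G_-\otimes G'_-+\Theta_0,
\]
where $\Theta_0$ comes from the blocks avoiding $o$ and $o'$. The blocks through a pair $d\subseteq X$ meet $X'$ in disjoint sets. Therefore
\[
0\le\Theta_0\le\sum_{d\subseteq X}p_d\otimes p_{X'}=2\,p_X\otimes p_{X'}.
\]

So $\Theta_{BB'}$ preserves the four summands of $(V_X\oplus U)\otimes(V_{X'}\oplus U')$. On $V_X\otimes V_{X'}$ it is at most $5/2$. On $V_X\otimes U'$ and on $U\otimes V_{X'}$ its eigenvalues are $2$ and $3/2$. On $U\otimes U'$, in the bases $(e_1\otimes e_1,e_2\otimes e_2)$ and $(e_1\otimes e_2,e_2\otimes e_1)$, it is
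\[
\begin{pmatrix}7&3\\3&9/2\end{pmatrix}\oplus\begin{pmatrix}4&3\\3&4\end{pmatrix},
\]
with eigenvalues $9$, $5/2$, $7$ and $1$.

\medskip
\noindent\emph{Step 5: The spaces $Z_B$ span the space $Z$ of all symmetric matrices on $P$ with zero diagonal and zero row sums.}\\
Let $F\in Z$ be orthogonal to all $Z_B$. View $F$ as a function on unordered pairs, with the corresponding norm, and put $\rho_B(x)=\sum_{y\in B}F(x,y)$. The restriction of $F$ to the pairs in $B$ lies in the span of the six indicator functions of $\{d\;|\;x\in d\}$, $x\in B$. Their Gram matrix has diagonal entries $5$ and off-diagonal entries $1$, so it is at least $4$. Hence
\[
\sum_{d\subseteq B}|F(d)|^2\le\tfrac14\sum_{x\in B}|\rho_B(x)|^2.
\]
Sum over $B$. The left side gives $5\|F\|^2$. The right side gives
\[
\tfrac14\sum_{x\in P}\Big(4\sum_y|F(x,y)|^2+\Big|\sum_yF(x,y)\Big|^2\Big)=2\|F\|^2.
\]
So $F=0$.

\medskip
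\noindent\emph{Step 6: The flip is admissible.}\\
Let $Q_B$ be the projection onto the $3$-eigenspace of $\Theta_{BB}$. Take the spectral projection of $\Theta$ for the eigenvalue $3$, and apply $\eta$ and $\eta^*$ on the two outer factors. By Steps 1, 3 and 4, the result is admissible and equals $\sum_BQ_B$.

Put $K=1\otimes\eta+\eta\otimes1\colon V\to V\otimes V$. Inside the symmetric matrices, $Z$ is the orthogonal complement of the ranges of $\Delta$ and $K$. By Steps 2 and 5, the positive admissible operator
\[
\sum_BQ_B+\Delta+KK^*
\]
therefore has range projection $(1+\Sigma)/2$.
\end{proof}

The last parameter set is a true exception. The construction uses two rows of the Mermin--Peres magic square \cite{Mer}.

\begin{prop}\label{exception}
The incidence graph of $S(3,4,8)$ has quantum symmetry.
\end{prop}

\begin{proof}
Let $\chi_1,\chi_2,\chi_3$ be the nontrivial characters of $\F_2^2$. The points are $\F_2^2\times\{0,1\}$. The blocks are the two layers $\F_2^2\times\{j\}$ and the twelve sets
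\[
B(i,\epsilon,\epsilon')=\{(a,0)\;|\;\chi_i(a)=\epsilon\}\cup\{(a,1)\;|\;\chi_i(a)=\epsilon'\},
\]
where $i\in\{1,2,3\}$ and $\epsilon,\epsilon'=\pm1$. With the Pauli matrices $\sigma_x,\sigma_z$, put
\begin{align*}
(X_1,X_2,X_3)&=(\sigma_x\otimes1,\ 1\otimes\sigma_x,\ \sigma_x\otimes\sigma_x),\\
(Y_1,Y_2,Y_3)&=(1\otimes\sigma_z,\ \sigma_z\otimes1,\ \sigma_z\otimes\sigma_z).
\end{align*}
Each triple consists of commuting self-adjoint unitaries with product $1$, and $X_i$ commutes with $Y_i$. Define
\begin{align*}
u_{(a,0),(b,0)}&=\tfrac14\Big(1+\sum_i\chi_i(a+b)X_i\Big),\\
u_{(a,1),(b,1)}&=\tfrac14\Big(1+\sum_i\chi_i(a+b)Y_i\Big),\\
u_{B(i,\epsilon,\epsilon'),B(i,\theta,\theta')}&=\tfrac14(1+\epsilon\theta X_i)(1+\epsilon'\theta'Y_i).
\end{align*}
Let $u_{BB}=1$ for the two layers, and let all other entries be zero. This is a symmetric magic unitary, so $Au=uA$ amounts to \eqref{sum}.

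For a layer $C$, Relation \eqref{sum} is clear. For $C=B(i,\theta,\theta')$ and $x=(a,0)$, both sides equal $\frac12(1+\chi_i(a)\theta X_i)$. For $x=(a,1)$, both equal $\frac12(1+\chi_i(a)\theta'Y_i)$. So $u$ is a quantum automorphism. Its entries generate $X_1$ and $Y_2$, which anticommute.
\end{proof}

It remains to put the pieces together.

\begin{thm}\label{main}
Let $D$ be a Steiner system $S(t,k,v)$ with $2\le t<k<v$, or a $t$-$(v,k,\lambda)$ design with $t\ge4$ and $k\le v-2$.
\begin{itemize}
\item[$(i)$] $\Gamma(D)$ has quantum symmetry if and only if $D$ is $S(3,4,8)$.
\item[$(ii)$] Every graph quantum isomorphic to $\Gamma(D)$ is isomorphic to it.
\end{itemize}
\end{thm}

\begin{proof}
For $t=2$ there are no free points, and Theorem \ref{linear} applies.

For $S(3,4,8)$, part $(i)$ is Proposition \ref{exception}. Part $(ii)$ follows from Lemma \ref{sides} and the uniqueness of this design.

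In all other cases, Proposition \ref{ext} shows that one of Propositions \ref{four}, \ref{three} and \ref{witt} applies. By Lemma \ref{flip}, the point entries commute in every quantum isomorphism of incidence structures starting at $D$. Both claims now follow from Lemma \ref{sides} and the observation after it.
\end{proof}

Man\v{c}inska and Roberson \cite{MR} proved that two graphs are quantum isomorphic if and only if they admit the same number of homomorphisms from every planar graph. This turns Theorems \ref{linear} and \ref{main} into a purely combinatorial statement.

\begin{cor}\label{planar}
Let $D$ be a finite linear space or a design as in Theorem \ref{main}. If a graph $\Gamma'$ admits as many homomorphisms as $\Gamma(D)$ from every planar graph, then $\Gamma'\cong\Gamma(D)$.
\end{cor}

\end{document}
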